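# Exact criteria for the compact support property of superdiffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the compact support property of the superdiffusion associated with $u_t=Lu+\beta u-\alpha u^p$. For the operators considered by Pinsky and by Engländer and Pinsky, and killing at most quadratic in the intrinsic distance, one integral test decides the property for every bounded radial $\alpha$, and for every bounded $\alpha$ in dimension one. For non-radial $\alpha$ and a larger class of operators, the property fails exactly when a corresponding integral converges along some path to infinity. This second result needs a weak regularity condition on $\log(1/\alpha)$, whose exponent we show to be optimal.

## 1. Introduction and results

Let $D\subseteq\mathbb R^d$ be a domain, let $p>1$, and let $L=\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$ with $a$ symmetric and positive definite. Throughout, $a,b,\alpha,\beta$ are locally Hölder continuous, $\alpha>0$, and $\beta$ is bounded above. Consider classical solutions, with no growth restriction, of
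$$
u_t=Lu+\beta u-\alpha u^p\ \text{ in }D\times(0,\infty),\qquad u(\cdot,0)=0,\qquad u\ge0. \tag{1}
$$

For $p\in(1,2]$, the associated superdiffusion $X$ has the *compact support property* (CSP) if $\bigcup_{s\le t}\operatorname{supp}X_s$ is almost surely relatively compact in $D$, for every $t$ and every compactly supported initial measure. We use one result about $X$, due to Engländer and Pinsky ([2]; see [4, Theorem EP1] and the remarks there on general domains):

> The CSP holds if and only if $u\equiv0$ is the only solution of (1).

For $p>2$ we take this as the definition of the CSP.

### 1.1. Previous results

Fix $K\ge1$ and $m\in[0,2]$, and consider the setting
$$
D=\mathbb R^d,\qquad b=0,\qquad K^{-1}(1+|x|)^m I\le a(x)\le K(1+|x|)^m I. \tag{A}
$$
The main theorem of Pinsky [9, Theorem 1], stated there for scalar $a$ and extended to matrices by Engländer and Pinsky [4, Theorem 1], says:

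* The CSP holds if $\alpha\ge C^{-1}\exp(-C|x|^{2-m})$.
* The CSP fails if $\alpha\le C\exp(-|x|^{2-m+\epsilon})$ and $\beta\ge-C(1+|x|)^{2-m+2\delta}$, where $\epsilon>0$ and $\delta<\epsilon$.

The Brownian case goes back to [3] and to Ren [10]. For critical or subcritical super-Brownian motion, Zhang and Zhou [12] recently weakened the sufficient condition to
$$
\liminf_{R\to\infty}R^{-2}\log\Big(1/\min_{|x|\le R}\alpha\Big)<\infty. \tag{2}
$$
They also treat non-power branching mechanisms, which we do not consider. These results leave a gap even for smooth, radial, decreasing $\alpha$.

### 1.2. An exact integral test

Under (A), put $\rho(r)=\int_0^r(1+s)^{-m/2}ds$. For a bounded continuous $g:[0,\infty)\to(0,\infty)$, define
$$
Q(r)=\int_r^\infty g\in(0,\infty],\qquad J(g)=\int_0^\infty\frac{\rho(r)\rho'(r)}{\log(e+1/Q(r))}\,dr .
$$
At infinity, $\rho\rho'\asymp r^{1-m}$ if $m<2$, and $\rho\rho'\asymp r^{-1}\log r$ if $m=2$.

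**Theorem 1.** *Assume* (A).

1. *If $\alpha(x)\ge g(|x|)$ and $J(g)=\infty$, the CSP holds. When $d=1$, different functions $g$ may be used on the two half-lines.*
2. *If $\alpha(x)\le g(|x|)$ in some nonempty open cone with vertex $0$, $J(g)<\infty$, and $\beta\ge-K(1+\rho(|x|))^2$, the CSP fails.*

*In particular, under this bound on $\beta$, for every bounded radial $\alpha=g(|x|)$,*
$$
\text{the CSP holds}\iff J(g)=\infty .
$$
*For $d=1$ and every bounded $\alpha$, it holds if and only if $J(\alpha(\cdot))=J(\alpha(-\,\cdot))=\infty$.*

No monotonicity of $g$ is assumed. Finiteness of $J(g)$ forces $\log(1/Q)/\rho^2\to\infty$, so part 1 contains both earlier sufficient conditions. For (2), take $g(r)=\min_{|x|\le r}\alpha$.

For example, let $\beta$ be bounded and suppose that, for large $r=|x|$,
$$
\alpha=\exp\big(-r^{2-m}(\log r)^q\big)\quad(m<2),\qquad 
\alpha=\exp\big(-(\log r)^2(\log\log r)^q\big)\quad(m=2).
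$$
Then the CSP holds exactly when $q\le1$. For $m=2$, the sufficient condition of [4, 9] was $\inf\alpha>0$.

### 1.3. An exact criterion without symmetry

Let $\sigma:\mathbb R^d\to[0,\infty)$ be $1$-Lipschitz, with $D=\{\sigma>0\}$. Let $d_\sigma$ be the distance on $D$ with length element $|dx|/\sigma(x)$, and let $\rho(x)$ be the distance to a fixed base point. Assume
$$
K^{-1}\sigma^2I\le a\le K\sigma^2I,\qquad |b|\le K\sigma(1+\rho). \tag{B}
$$
This includes (A), with $\sigma=(1+|x|)^{m/2}$ and $\rho(x)=\rho(|x|)$.

A *path* is a $1$-Lipschitz map $\gamma:[0,\infty)\to(D,d_\sigma)$. For continuous $h\ge1$, set
$$
h_\gamma(s)=\inf_{r\ge s}h(\gamma(r)),\qquad I_h(\gamma)=\int_0^\infty\frac{s\,ds}{h_\gamma(s)} .
$$
A *gauge* is a function $h:D\to[1,\infty)$ such that $h^{-1/2}$ is $K$-Lipschitz for $d_\sigma$. The constant $K$ may always be enlarged.

**Theorem 2.** *Assume* (B) *and $\beta\ge-K(1+\rho)^2$. Suppose that $H=\log(e+1/\alpha)$ lies between two positive multiples of a gauge. Then*
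$$
\text{the CSP fails}\iff I_H(\gamma)<\infty\ \text{ for some path }\gamma .
$$

Within this class, the CSP therefore depends only on $\sigma$ and on the order of magnitude of $H$. It does not otherwise depend on $a$, $b$, $\beta$ or $p$.

The hypothesis on $H$ holds if $\sigma|\nabla H|\le CH^{3/2}$. It also holds if $H(x)\le CH(y)$ whenever $d_\sigma(x,y)\le1$: use the gauge given by $h(x)^{-1/2}=\inf_y\{H(y)^{-1/2}+d_\sigma(x,y)\}$.

Theorem 2 follows from the next result, which allows killing of any size.

**Theorem 3.** *Assume* (B). *There is $\Theta_*=\Theta_*(d,p,K)\ge 1$ with the following properties. Let $h,V$ be gauges, and put*
$$
\Theta(\gamma)=\limsup_{s\to\infty}\frac1{h(\gamma(s))}\int_0^s\sqrt{V(\gamma(r))}\,dr .
$$

(a) *Suppose $\alpha\ge e^{-Kh}$ outside a compact set and $\beta+V$ is bounded above. If the CSP fails, some path has $I_h(\gamma)<\infty$ and $\Theta(\gamma)\le\Theta_*$.*

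(b) *Suppose $\alpha\le e^{-h/K}$ and $\beta\ge-V$ wherever $h$ is sufficiently large. If some path has $I_h(\gamma)<\infty$ and $\Theta(\gamma)\le1/\Theta_*$, the CSP fails.*

Section 6 contains three complements:

* We treat the endpoint $\delta=\epsilon$ in Pinsky's theorem and show that it is the true threshold for $\beta$.
* We show that radial upper and lower bounds on $\alpha$ cannot decide the CSP in general.
* We show that the exponent $3/2$ above cannot be increased. Beyond it, the order of magnitude of $H$ no longer determines the CSP. We do not characterize the CSP for such rough non-radial $\alpha$.

**Credit for methods.** The integral $\int^\infty s\,ds/h(s)$ comes from Täcklind's uniqueness classes for the linear heat equation [11]; see [5] for anisotropic linear classes. Lemma 4 is the Keller–Osserman bound [6]. The iteration in Section 3 is in the spirit of Domar [1] and of Landis's growth lemma. The subsolution in Section 4 adapts the moving barriers of Krylov and Safonov [7]. The change of unknown in Section 5 is an $h$-transform as in [2].

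## 2. Preliminaries

Assume (B). We often use the following fact. If $F>0$ is nondecreasing, then
$$
\int^\infty \frac{s\,ds}{F(s)}<\infty\quad\Longrightarrow\quad \frac{F(s)}{s^2}\to\infty , \tag{3}
$$
as one sees by integrating over $[s/2,s]$.

### Geometry

The function $\log\sigma$ is $1$-Lipschitz for $d_\sigma$, and hence $|x-y|\le\sigma(x)(e^{d_\sigma(x,y)}-1)$. Thus closed $d_\sigma$-balls are compact in $D$.

For $0<r\le1/2$, let $B(x,r)=\{y:|y-x|<r\sigma(x)\}$. On its closure, $\frac12\le\sigma/\sigma(x)\le\frac32$ and $d_\sigma(x,\cdot)\le2r$. Call this ball *admissible* if $r(2+\rho(x))\le1$.

On an admissible ball, the substitution $y=x+r\sigma(x)z$ turns $r^2L$ into an operator $\tilde L$ on the unit ball whose coefficients satisfy
$$
\Lambda^{-1}I\le\tilde a\le\Lambda I,\qquad|\tilde b|\le\Lambda,\qquad\Lambda=4K. \tag{4}
$$
If $b=0$, this holds for every $r\le1/2$.

For a gauge $V$, the Lipschitz condition gives the following bounds on $\overline{B(x,r)}$:
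$$
\begin{aligned}
V&\le(2r)^{-2}&&\text{if }4Kr\le V(x)^{-1/2},\\
V&\ge(6Kr)^{-2}&&\text{if }4Kr=V(x)^{-1/2}.
\end{aligned}\tag{5}
$$

### Comparison

A *subsolution* is a continuous $W\ge0$ on some $D\times[0,T]$, of class $C^2$ in $x$ for $t>0$, such that $W(\cdot,0)=0$ and
$$
\partial_t^-W:=\limsup_{\varepsilon\downarrow0}\frac{W(x,t)-W(x,t-\varepsilon)}{\varepsilon}\le LW+\beta W-\alpha W^p\qquad(0<t\le T).
$$
The usual comparison principle with a nonnegative classical supersolution $u$ holds on relatively compact cylinders. Indeed, let $\lambda>\sup\beta$. A positive maximum of $e^{-\lambda t}(W-u)$ off the parabolic boundary would give $\lambda(W-u)\le\beta(W-u)-\alpha(W^p-u^p)$, which is impossible.

Below, $v$ always denotes a nonnegative function in $C^{2,1}(D\times(0,\infty))\cap C(D\times[0,\infty))$ with $v(\cdot,0)=0$, or such a function on a subdomain.

**Lemma 4.** *Suppose* (4) *holds on $B=B(x,r)$ and $v_t\le Lv-\alpha v^p$ there. Then*
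$$
v\le C(d,p,K)\,\big(r^2\min_{\bar B}\alpha\big)^{-1/(p-1)}\quad\text{on }B(x,r/2)\times[0,\infty).
$$

*Proof.* The function $\phi=(1-|z|^2)^{-2/(p-1)}$ blows up on the unit sphere and satisfies $\tilde L\phi\le C\phi^p$. Compare $v$ with $P\phi$, where $P^{p-1}r^2\min_{\bar B}\alpha=C$. ∎

**Lemma 5.** *If there is a subsolution $W\not\equiv0$, the CSP fails.*

*Proof.* Exhaust $D$ by smooth domains $D_j\Subset D$. Solve the equation in $D_j\times(0,\infty)$ with initial value $0$ and lateral values $W(x,\min(t,T))$. A solution $u_j\ge0$ exists by standard parabolic theory [8], with barriers $0$ and $C_je^{t\sup\beta^+}$. By comparison, $u_j\ge W$ for $t\le T$.

Lemma 4, applied to $e^{-t\sup\beta^+}u_j$, bounds the $u_j$ locally uniformly on $D\times[0,\infty)$. Local parabolic estimates, valid up to $t=0$, give a subsequence converging to a solution of (1). This solution dominates $W$. ∎

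## 3. A nonzero solution grows along a path

**Lemma 6.** *There is $c_0=c_0(d,K)\in(0,1]$ with the following property. Let $B=B(x,r)$ be admissible, let $v_t\le Lv$ in $B$, and let $v(x,t)>0$. Then there are $y\in\partial B$ and $\delta\in(0,t)$ such that*
$$
\log v(y,t-\delta)\ge\log v(x,t)+c_0\Big(1+\frac{r^2}{\delta}\Big)-1. \tag{6}
$$
*If $v_t\le Lv-(6Kr)^{-2}v$ in $B$, the final term $-1$ can be omitted.*

*Proof.* Let $Z$ be the $\tilde L$-diffusion started at $0$, and let $\tau$ be its exit time from the unit ball. For $\theta>0$, the processes $\exp(\pm\theta Z_i(s)-\Lambda(\theta^2+\theta)s)$, stopped at $\tau$, are supermartingales. At time $\tau$, some coordinate has modulus at least $d^{-1/2}$. Taking $\theta=(2\sqrt d\,\Lambda s)^{-1}$ gives
$$
\mathbb P(\tau\le s)\le2d\,e^{-\theta/\sqrt d+\Lambda(\theta^2+\theta)s}\le4d\,e^{-2k/s},\qquad k=(8d\Lambda)^{-1}.
$$
It follows that $\mathbb Ee^{k/\tau}\le1+4d$. It also follows, with $\nu=(6K)^{-2}$, that $\mathbb Ee^{-2\nu\tau}\le1-\eta$ for some $\eta=\eta(d,K)>0$.

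Put $\xi=\exp(c_0(1+1/\tau))$. For $2c_0\le k$, Jensen's inequality gives $\mathbb E\xi^2\le e^{2c_0}(1+4d)^{2c_0/k}$, and this bound tends to $1$ as $c_0\to0$. By Cauchy–Schwarz we can fix $c_0$ so that
$$
\mathbb E[e^{-1}\xi]<1,\qquad \mathbb E[e^{-\nu\tau}\xi]<1 .
$$

Itô's formula and $v(\cdot,0)=0$ give
$$
v(x,t)\le\mathbb E\big[v(x+r\sigma(x)Z_\tau,\,t-r^2\tau);\ r^2\tau<t\big].
$$
If (6) failed for all $y$ and $\delta$, the right side would be at most $v(x,t)\,\mathbb E[e^{-1}\xi]<v(x,t)$, a contradiction. Under the stronger hypothesis, the factor $e^{-\nu\tau}$ may be inserted in the expectation, and the same argument applies with $\mathbb E[e^{-\nu\tau}\xi]<1$. ∎

We iterate this lemma with radii that shrink as the solution grows.

**Proposition 7.** *Let $V$ be a gauge, and let $v\not\equiv0$ satisfy $v_t\le Lv-Vv$ in $D$. Then there are a path $\gamma$ with $\rho(\gamma(s))\to\infty$ and a nondecreasing function $G\ge1$ such that*
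$$
\int_0^\infty\frac{s\,ds}{G(s)}<\infty,\qquad\int_0^s\sqrt{V(\gamma(r))}\,dr\le G(s). \tag{7}
$$
*Moreover, for each large $s$ there is a point $x\in\gamma([s-1,s])$ such that $B(x,G(s)^{-1/2})$ is admissible, contains $\gamma(s)$, and*
$$
\sup_t v(x,t)\ge e^{c_0G(s)/2}. \tag{8}
$$

*Proof.* **Step 1: the chain.** Shift time by $\inf\{t:v(\cdot,t)\not\equiv0\}$. The initial value remains zero, and we can choose $(x_0,t_0)$ with $v(x_0,t_0)>0$ and $t_0\le c_0^2/16$. Put $G_0=4(2+\rho(x_0))^2$.

Given $x_n,t_n,G_n$, set
$$
r_n=\min\{G_n^{-1/2},\ (4K)^{-1}V(x_n)^{-1/2}\}.
$$
Apply Lemma 6 in $B(x_n,r_n)$ to obtain $x_{n+1}\in\partial B(x_n,r_n)$ and $\delta_n\in(0,t_n)$. When $r_n<G_n^{-1/2}$, use the version without the term $-1$, as (5) permits. Define
$$
t_{n+1}=t_n-\delta_n,\qquad G_{n+1}=G_n+1+r_n^2/\delta_n .
$$

We check inductively that the balls are admissible. Since $\sum_{i<n}\delta_i\le t_0$, Cauchy–Schwarz gives
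$$
\sum_{i<n}r_i\le\sqrt{t_0G_n}\le\tfrac14c_0\sqrt{G_n}. \tag{9}
$$
Hence $2+\rho(x_n)\le2+\rho(x_0)+2\sum_{i<n}r_i\le\sqrt{G_n}$. So $B(x_n,G_n^{-1/2})$ is admissible, and therefore so is $B(x_n,r_n)$.

**Step 2: growth.** The term $-1$ occurs only at steps with $r_i\sqrt{G_i}=1$. By (9), the number of such steps with $i<n$ is at most $\sqrt{G_n}\sum_{i<n}r_i\le c_0G_n/4$. Summing (6) and using $G_n\ge n+1$, we get, for large $n$,
$$
\log v(x_n,t_n)\ge\log v(x_0,t_0)-c_0G_0+\tfrac34c_0G_n\ge\tfrac12c_0G_n .
$$
Since $v$ is locally bounded on $D\times[0,t_0]$, this forces $\rho(x_n)\to\infty$.

**Step 3: the path.** Put $\ell_n=2\sum_{i<n}r_i$. Then $\ell_n\to\infty$ and $\ell_{n+1}-\ell_n\le1$. On $[\ell_n,\ell_{n+1})$, let $\gamma$ run linearly from $x_n$ to $x_{n+1}$, and put $G=G_n$. The Euclidean speed is $\sigma(x_n)/2\le\sigma(\gamma)$, so $\gamma$ is a path.

The last assertion of the proposition holds with $x=x_n$. By (5), each segment contributes at most $1$ to $\int\sqrt{V(\gamma)}$. This proves the second part of (7).

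For $j\ge3$, let $\mathcal I_j=\{i:2^{j-2}\le\ell_i<2^{j-1}\}$. Then $2\sum_{\mathcal I_j}r_i\ge2^{j-2}-1\ge2^{j-3}$, and $\ell_{i+1}\le2^j$ for $i\in\mathcal I_j$. By Cauchy–Schwarz,
$$
G(2^j)\ge\sum_{i\in\mathcal I_j}\frac{r_i^2}{\delta_i}\ge\frac{4^{j-4}}{\sum_{i\in\mathcal I_j}\delta_i}.
$$
The sets $\mathcal I_j$ are disjoint, so $\sum_{j\ge3}4^j/G(2^j)\le256\,t_0$. This proves the first part of (7). ∎

**Proof of Theorem 3(a).** Let $u\not\equiv0$ solve (1), and put $v=e^{-\beta_0t}u$ with $\beta_0=\sup(\beta+V)^+$. Then
$$
v_t\le Lv-Vv-\alpha v^p. \tag{10}
$$
Take $\gamma$ and $G$ from Proposition 7. For large $s$, let $B$ be the ball given there, and write $G=G(s)$. By (8) and Lemma 4,
$$
\min_{\bar B}\alpha\le CG\,e^{-c_0(p-1)G/2}\le e^{-c_0(p-1)G/4}.
$$
These balls leave every compact set as $s\to\infty$. So, for large $s$, some $y\in\bar B$ has $h(y)\ge c_0(p-1)G/(4K)$. Since $d_\sigma(y,\gamma(s))\le4G^{-1/2}$,
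$$
h(\gamma(s))^{-1/2}\le h(y)^{-1/2}+4KG^{-1/2}\le C'G^{-1/2},\qquad C'=C'(d,p,K).
$$
As $G$ is nondecreasing, (7) gives $I_h(\gamma)<\infty$ and $\Theta(\gamma)\le C'^2$. ∎

## 4. A subsolution arriving from infinity

**Proposition 8.** *There is $C_1=C_1(d,K)$ with the following property. Let $\gamma$ be a path with $\rho(\gamma(s))\to\infty$. Let $w>0$ be $1$-Lipschitz and integrable on $[s_0,\infty)$, and suppose each ball $B_s=B(\gamma(s),w(s))$ is admissible. Put $E(s)=C_1\int_{s_0}^s dr/w(r)$. If*
$$
\beta\ge-w(s)^{-2}\quad\text{and}\quad\alpha\le e^{-(p-1)E(s)}\qquad\text{on }B_s,\ \text{ for all }s\ge s_0, \tag{11}
$$
*then there is a nonzero subsolution that vanishes outside $\bigcup_{s\ge s_0}B_s$.*

*Proof.* Let $T=\int_{s_0}^\infty w$. For $t\in(0,T]$, define $s=s(t)$ by $t=\int_s^\infty w$, so that $s'(t)=-1/w(s)$. Put
$$
W(y,t)=e^{E(s)}f(z)^3,\qquad f(z)=(1-|z|^2)_+,\qquad z=\frac{y-\gamma(s)}{w(s)\sigma(\gamma(s))}.
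$$
This function is $C^2$ in $y$. On each compact set it vanishes for all small $t$, so it extends continuously by $W(\cdot,0)=0$.

Where $|z|\ge1$, both sides of the subsolution inequality vanish. Suppose $|z|<1$. As functions of $s$, the centre $\gamma$ and the radius $w\,\sigma(\gamma)$ have pointwise Euclidean Lipschitz constants at most $\sigma(\gamma(s))$ and $2\sigma(\gamma(s))$. So $z$ has pointwise Lipschitz constant at most $3/w^2$ in $t$. Since $|\nabla f|\le2$,
$$
w^2e^{-E}\,\partial_t^-W\le-C_1f^3+18f^2 .
$$
By (4) and $|\nabla f|^2=4(1-f)$,
$$
w^2e^{-E}LW=\tilde L(f^3)\ge24\Lambda^{-1}f(1-f)-6(d+1)\Lambda f^2 .
$$
By (11), $w^2(\beta-\alpha W^{p-1})\ge-2$. Hence, with $C=24\Lambda^{-1}+6(d+1)\Lambda+18$,
$$
w^2e^{-E}\big(LW+\beta W-\alpha W^p-\partial_t^-W\big)\ge f\,\big[24\Lambda^{-1}-Cf+(C_1-2)f^2\big].
$$
Choose $C_1$ so large that the quadratic in brackets has negative discriminant. ∎

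**Proof of Theorem 3(b).** Let $\eta>0$ be a small constant, to be chosen in terms of $d,p,K$. Suppose $I_h(\gamma)<\infty$ and $\Theta(\gamma)\le\eta^2$. By (3), $h_\gamma(s)/s^2\to\infty$. In particular $\rho(\gamma(s))\to\infty$. Define
$$
S(s)=\int_0^s\sqrt{V(\gamma)}\ \ge s,\qquad w_0(s)=2\eta^{-2}\int_{s/2}^\infty\frac{dr}{h_\gamma(r)}\ \ge\ \frac{s}{\eta^2h_\gamma(s)} .
$$
The function $w_0$ is decreasing, and it is integrable by Fubini's theorem. Thus $sw_0(s)\to0$. Put
$$
w=\min\big\{w_0,\ (4K)^{-1}V(\gamma)^{-1/2},\ \eta S^{-1/2}\big\}.
$$
Then $w$ is integrable, and $B_s$ is admissible for large $s$ because $\rho(\gamma(s))\le\rho(\gamma(0))+s$.

The function $w$ is also $1$-Lipschitz for large $s$. The derivative of the first entry tends to zero, and the second entry is $\frac14$-Lipschitz. Wherever the third entry is the minimum, we have $\eta\sqrt{V(\gamma)}\le\sqrt S$, so its derivative has modulus $\frac12\eta S^{-3/2}\sqrt{V(\gamma)}\le1/(2S)$.

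For any choice of $s_0$,
$$
E(s)\le\bar E(s):=C_1\Big(\frac{s}{w_0(s)}+4KS(s)+\frac{s\sqrt{S(s)}}{\eta}\Big).
$$
Using $s^2=o(h(\gamma(s)))$ and the definition of $w$, we obtain
$$
\frac{\bar E(s)}{h(\gamma(s))}\le C_1\big(\eta^2+4K\eta^2+o(1)\big),\qquad w(s)^2\bar E(s)\le C_1\big(2sw_0(s)+4K\eta^2\big).
$$
For large $s$, both quantities are at most $\varepsilon^2:=6KC_1\eta^2$. Therefore, on $B_s$,
$$
h^{-1/2}\le h(\gamma(s))^{-1/2}+2Kw(s)\le(1+2K)\,\varepsilon\,\bar E(s)^{-1/2}.
$$
Fix $\eta$ so small that this implies $h\ge K(p-1)\bar E(s)$ on $B_s$.

Since $\bar E\to\infty$, the hypotheses on $\alpha$ and $\beta$ apply on $B_s$ for large $s$. They give $\alpha\le e^{-(p-1)E(s)}$ and, by (5), $\beta\ge-V\ge-w(s)^{-2}$. So Proposition 8 applies for every sufficiently large $s_0$, and Lemma 5 completes the proof. ∎

**Proof of Theorem 2.** Enlarge $K$ so that $2h/K\le H\le Kh$ for a gauge $h$. Then $I_H\asymp I_h$ and $\alpha\ge e^{-Kh}$. Also $\alpha\le e^{-h/K}$ wherever $h$ is large.

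If the CSP fails, Theorem 3(a) with $V=1$ provides the path. Conversely, let $I_h(\gamma)<\infty$ and take the gauge $V=K(1+\rho)^2$. Then $\int_0^s\sqrt{V(\gamma)}=O(s^2)$, so $\Theta(\gamma)=0$ by (3). Theorem 3(b) applies. ∎

## 5. Proof of Theorem 1

Here $g$ may oscillate arbitrarily, so Theorem 2 does not apply directly. Put $N=(d-1)K^2$, $r=|x|$ and $a_r=x\cdot a(x)x/r^2$. For radial $\phi$ we have $L\phi=a_r\phi''+(\operatorname{tr}a-a_r)\phi'/r$, and $0\le\operatorname{tr}a-a_r\le Na_r$. Hence
$$
L\phi\le a_r\,r^{-N}(r^N\phi')'\ \text{ if }\phi'\ge0,\qquad L\phi\ge a_r\,r^{-N}(r^N\phi')'\ \text{ if }\phi'\le0. \tag{12}
$$

### Part 1

Dividing $g$ by a constant, we may assume $g\le1$. Suppose the CSP fails. We show that $J(g)<\infty$.

Take $v\not\equiv0$ as in (10) with $V=1$. Let $M(r)=\sup\{v(x,t):|x|\le r,\ t\ge0\}$, which is finite by Lemma 4. By (8), $\log M(r)\ge\frac12c_0\,G\big(\rho(r)-\rho(\gamma(0))\big)$ for large $r$. So (7) gives
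$$
\int^\infty\frac{\rho(r)\rho'(r)}{\log M(r)}\,dr<\infty. \tag{13}
$$
By (3) and $\rho(r)\ge\log(1+r)$, the function $M$ grows faster than every power of $r$.

Fix an integer $n\ge1$ and put $\mu_n=\int_n^{n+1}g$. Choose a continuous $g_n$ with $0\le g_n\le g$, positive exactly on $(n,n+1)$, and with $\int g_n\ge\mu_n/2$. Let $\lambda_n=K^{-1}(n+2)^{-2}$. For $P>0$, let $\phi$ solve
$$
(r^N\phi')'=\lambda_nr^Ng_n\phi^p,\qquad\phi=P\ \text{ on }[0,n].
$$
By (12), $L\phi\le\alpha\phi^p$ as long as $\phi$ is finite.

On $[n,n+1]$ we have $\phi'(r)\ge k_n\int_n^rg_n\phi^p$, where $k_n=2^{-N}\lambda_n$. Regard $\phi$ as a function of $y=\int_n^rg_n$. Since $g_n\le1$, we have $d\phi/dy\ge d\phi/dr$, and so
$$
\phi(y)\ge P+k_n\int_0^y(y-y')\,\phi(y')^p\,dy' .
$$
By monotone Picard iteration, $\phi$ dominates the solution of $\chi''=k_n\chi^p$ with $\chi(0)=P$ and $\chi'(0)=0$. That solution blows up at $y=C_p(k_nP^{p-1})^{-1/2}$.

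Take $P^{p-1}=Cn^2\mu_n^{-2}$, with $C$ large and independent of $n$. Then $\phi$ blows up at some radius $R\in(n,n+1)$. Comparison in $\{|x|<R\}$ gives $M(n)\le P$. Thus, for large $n$,
$$
\mu_n\le Cn\,M(n)^{-(p-1)/2}\le n^{-2}M(n)^{-(p-1)/4}.
$$
Summing over $n\ge\lfloor r\rfloor$ gives $Q(r)\le M(r-1)^{-(p-1)/4}$ for large $r$. Since $(\rho\rho')(r)\asymp(\rho\rho')(r-1)$, (13) yields $J(g)<\infty$.

If $d=1$, the path eventually stays in one half-line, say the positive one. Define $M(r)$ using only $0\le x\le r$; then (13) still holds. Comparing $v$ with $\phi+M(0)$ on $(0,R)$ gives $M(n)\le P+M(0)$, hence $M(n)\le2P$ for large $n$. The same argument gives $J(g)<\infty$ for the function $g$ used on that half-line. ∎

### Part 2

We absorb the peaks of $g$ by a bounded change of unknown. By (3), $Q$ is finite and decays faster than every power of $r$. Put $q=gQ^{-1/2}$, so that $\int_r^\infty q=2Q(r)^{1/2}$. For $r\ge1$, define
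$$
\Phi(r)=2K\int_r^\infty s^{-N}\int_s^\infty t^Nq(t)\,dt\,ds .
$$
Both $\Phi$ and $\Phi'$ decay faster than every power. By (12) and $a_r\ge1/K$, we have $L\Phi\ge2q$.

Choose $\psi\in C^2(\mathbb R^d)$ with $1\le\psi\le2$ and $\psi=1+\Phi(|x|)$ for large $|x|$. Then $L\psi\ge q\psi$ for large $|x|$. The operator
$$
L'=L+2\psi^{-1}(a\nabla\psi)\cdot\nabla
$$
has bounded drift, so it satisfies (B) after enlarging $K$. We may also assume $K\ge3$. Put
$$
p'=2p-1,\qquad \alpha'(x)=4^{p-1}\|g\|_\infty\,Q(|x|)^{1/2}.
$$

Define a nondecreasing function $F$ by $F(\rho(r))=\log(e+1/Q(r))$, with $F(s)=F(0)$ for $s<0$. The formula
$$
h(x)^{-1/2}=\int_{\rho(x)-1}^{\rho(x)}F(s)^{-1/2}\,ds
$$
defines a gauge with $F(\rho-1)\le h\le F(\rho)$. In particular, $\alpha'\le e^{-h/3}$ for large $|x|$.

Let $\gamma$ be a ray from the origin inside the cone, parametrized so that $\rho(\gamma(s))=s$. Since $J(g)<\infty$, we have $I_h(\gamma)<\infty$. With $V=K(1+\rho)^2$, we have $\Theta(\gamma)=0$.

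The proof of Theorem 3(b) now gives a nonzero subsolution $W$ for $(L',\beta,\alpha',p')$ that vanishes outside $\bigcup_{s\ge s_0}B_s$, with $s_0$ as large as we wish. The Euclidean radius of $B_s$ is $o(|\gamma(s)|)$. So we may assume that $\alpha\le g$ and $L\psi\ge q\psi$ wherever $W>0$.

Put $U=\psi W$. Since $LU=\psi L'W+WL\psi$,
$$
\begin{aligned}
\partial_t^-U&\le LU+\beta U-\frac{L\psi}{\psi}U-\alpha'\psi^{2-2p}U^{2p-1}\\
&\le LU+\beta U-g\,\big(Q^{-1/2}U+Q^{1/2}U^{2p-1}\big)\\
&\le LU+\beta U-\alpha U^p .
\end{aligned}
$$
The last step is the arithmetic–geometric mean inequality. By Lemma 5, the CSP fails. ∎

## 6. Sharpness and examples

### 6.1. The threshold for $\beta$

The first statement below contains the second half of Pinsky's theorem and reaches the endpoint $\delta=\epsilon$. The second shows that the exponent cannot be increased.

**Corollary 9.** *Assume* (A) *and let $\epsilon>0$. There are constants $\lambda_1,\lambda_2>0$ such that:*

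* *the CSP fails if $\alpha\le C\exp(-|x|^{2-m+\epsilon})$ and $\beta\ge-\lambda_1|x|^{2-m+2\epsilon}$ for large $|x|$;*
* *the CSP holds if $\alpha\ge C^{-1}\exp(-|x|^{2-m+\epsilon})$ and $\beta\le-\lambda_2|x|^{2-m+2\epsilon}$ for large $|x|$.*

*Proof.* Take $h=(1+|x|)^{2-m+\epsilon}$ and $V=\max\{1,\lambda(1+|x|)^{2-m+2\epsilon}\}$. These are gauges for a constant $K\ge2$ independent of $\lambda$. Along any path, almost everywhere,
$$
\frac{d}{ds}h(\gamma(s))\le(2-m+\epsilon)\,\lambda^{-1/2}\sqrt{V(\gamma(s))}.
$$
Hence $\Theta(\gamma)\ge\sqrt\lambda/(2-m+\epsilon)$ whenever $I_h(\gamma)<\infty$. A ray with unit $d_\sigma$-speed has $I_h<\infty$ and attains equality. Apply Theorem 3(b) with $\lambda=\lambda_1$ small, and Theorem 3(a) with $\lambda=\lambda_2/2$ large. ∎

### 6.2. Radial bounds do not decide the CSP

For the rest of the paper, $D=\mathbb R^2$, $L=\Delta$, $\sigma=1$ and $\beta=0$. For a closed set $\Gamma$ and $q>0$, let $\alpha=e^{-h}$, where
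$$
h^{-1/2}=\min\{1,\ (1+|x|)^{-q/2}+\operatorname{dist}(x,\Gamma)\}.
$$
Theorem 2 applies.

*If $\Gamma$ is a ray from the origin, the CSP fails exactly when $q>2$.* Indeed, $h(\gamma(s))=O(s^q)$ along every path, and the ray attains this order.

*If $\Gamma$ is the spiral $\{re^{ir}:r\ge0\}$, the CSP fails exactly when $q>4$.* A path with $I_h(\gamma)<\infty$ tends to infinity, and its distance to $\Gamma$ tends to zero. So a continuous polar angle $\vartheta$ along its tail satisfies $\vartheta=|\gamma|+O(1)$. Since length is at least $\int|\gamma|\,|d\vartheta|$, we get $|\gamma(s)|^2=O(s)$, and hence $h(\gamma(s))=O(s^{q/2})$. The spiral itself attains this order.

For $2<q\le4$, the two coefficients $\alpha$ have the same maximum and the same minimum on every large circle, but give opposite answers.

### 6.3. The regularity exponent in Theorem 2

Lipschitz continuity of $h^{-\kappa}$ means $|\nabla h|\le Ch^{1+\kappa}$. Gauges correspond to $\kappa=1/2$.

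**Proposition 10.** *For every $\kappa\in(\frac12,1)$ there is $h\ge1$, with $h^{-\kappa}$ Lipschitz, such that for $\alpha=e^{-\lambda h}$ the CSP holds when $\lambda>0$ is small and fails when $\lambda$ is large.*

Here $H\asymp h$ for every $\lambda$. So no criterion depending only on the order of magnitude of $H$ can hold in this class.

*Proof.* Let $q=1/(1-\kappa)>2$, so that $\kappa q=q-1$, and define
$$
h^{-\kappa}=\min\{1,\ (1+|x|)^{1-q}+|x_2|\}.
$$
The right side is $q$-Lipschitz, and $h\le(1+|x|)^q$.

*Large $\lambda$.* Take $\gamma(s)=(s,0)$ and $w(s)=s^{1-q}$ in Proposition 8, with $s_0$ large. Then $E(s)\le C_1s^q$, and $h\ge s^q/4$ on $B_s$. So the CSP fails for $\lambda\ge4(p-1)C_1$.

*Small $\lambda$.* Let $u$ solve (1) and put $U=\sup_tu(\cdot,t)$. Constants without the subscript $\lambda$ are independent of $\lambda$. On the ball of radius $h(x)^{-\kappa}/(2q)$ about $x$, we have $h\le4h(x)$. Lemma 4 therefore gives
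$$
\log U\le C\lambda h+C_\lambda. \tag{14}
$$
If $U$ is bounded, then $u$ is a bounded subsolution of the heat equation with zero initial value, so $u=0$. Suppose $U$ is unbounded.

Let $U(x)$ be sufficiently large. By (14), the set $\{U\ge U(x)/2\}$ lies in the strip
$$
|y_2|\le\delta:=\big(2C\lambda/\log U(x)\big)^\kappa .
$$
This strip contains $x$, and it contains at most one third of the circle of radius $4\delta$ about $x$. Stopping Brownian motion on this circle shows that $U(x)$ is at most the average of $U$ over it. So the supremum of $U$ on the circle is at least $2U(x)$, and some point $x'$ on it has $U(x')\ge\frac32U(x)$.

Iterating, we obtain points $x^{(n)}$ with
$$
\log U(x^{(n)})\ge(n+1)\log\tfrac32,\qquad |x^{(n+1)}-x^{(n)}|\le C'\lambda^\kappa(n+1)^{-\kappa}.
$$
Thus $|x^{(n)}|\le|x^{(0)}|+C''\lambda^\kappa n^{1/q}$. By (14) and $h\le(1+|x|)^q$,
$$
n\log\tfrac32\le C'''\lambda^qn+o(n).
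$$
This is impossible for small $\lambda$. ∎
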